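\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Reg}{\mathcal{R}}

\begin{document}
\title[Entropy Convergence under a Type-I Scalar Curvature Bound]{A Short Proof of Entropy Convergence for Ricci Flows with Type-I Scalar Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed Ricci flow with a Type-I scalar curvature bound, Hallgren proved that the heat kernel density at a point equals the entropy of every singular shrinking soliton obtained by Type-I rescaling at that point. He also showed that the density vanishes exactly when the soliton is Gaussian, and that the flow is then regular near the point. We give a short proof of this theorem. One application of the maximum principle shows that the conjugate heat kernel is continuous in its basepoint up to the singular time. One weighted integral inequality shows that neither mass nor entropy is lost in the limit.
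\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,(g_t)_{t\in[-2,0)})$ be a solution of the Ricci flow
\[
\partial_t g_t=-2Rc(g_t)
\]
on a closed connected manifold. Any finite time interval can be brought to this form by a translation and a parabolic rescaling. We assume throughout the Type-I scalar curvature bound
\begin{equation}\label{eq:typeI}
\limsup_{t\nearrow0}\,|t|\max_M R(\cdot,t)<\infty .
\end{equation}

When the full curvature tensor obeys such a bound, Type-I rescalings at a point $q$ subconverge to smooth shrinking gradient Ricci solitons \cite{Nab,EMT,MM}. In that setting Mantegazza and M\"uller \cite{MM} identified the entropy of these solitons with a density $\Theta(q)\le0$, built from conjugate heat kernels based at the singular time. Under \eqref{eq:typeI} alone the limits need not be smooth. Bamler \cite{Bam18} showed that, for any $t_i\nearrow0$, a subsequence of $(M,|t_i|^{-1}g_{t_i},q)$ converges to a singular space $(X,d,\Reg,g_\infty,q_\infty)$, and that the potentials of a conjugate heat kernel based at the singular time converge on the regular part $\Reg$ to a soliton potential $f_\infty$. We call this a \emph{Type-I limit at $q$}. It is described precisely in Section 2, together with $\Theta$; its entropy $\W(g_\infty,f_\infty)$ is defined in Section 4.

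Our purpose is to give a short proof of the following theorem of Hallgren \cite[Theorem 1.1]{Hal}.

\begin{thm}\label{thm:main}
Every Type-I limit at $q$ satisfies $\W(g_\infty,f_\infty)=\Theta(q)$. This number is zero if and only if $(\Reg,g_\infty,f_\infty)$ is the Gaussian shrinker on flat $\mathbb{R}^n$. When it is zero, $q$ has a neighborhood $U$ in $M$ with $\sup_{U\times[-2,0)}|Rm|<\infty$.
\end{thm}

As in \cite{MM,Hal}, the density then detects the singular set $\Sigma$, which consists of the points having no such neighborhood.

\begin{cor}\label{cor:sing}
$M\setminus\Sigma=\Theta^{-1}(0)$.
\end{cor}

The proof in \cite{Hal} establishes two-sided Gaussian heat kernel bounds up to the singular time, integrates by parts on the singular soliton, compares different soliton potentials through a splitting argument on the incomplete manifold $\Reg$, and ends with backward and forward pseudolocality. A later route to entropy convergence is Bamler's structure theory for $\mathbb{F}$-limits \cite[Theorems 2.10 and 2.37]{Bam20}; see also \cite{FL}. That theory needs no upper scalar curvature bound, but it is much longer, and to apply it here one must still identify $X$ with a time slice of a tangent flow (compare \cite[Section 3]{BD} and \cite[Section 8]{ZZ}).

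The proof below uses none of these steps. Like \cite{Hal}, it starts from the theorem of \cite{Bam18} that produces the objects in the statement, and it uses the Hein--Naber $\epsilon$-regularity theorem at regular times. Its remaining inputs are the three standard inequalities for smooth heat kernels in Proposition \ref{prop:smooth}. There are two main points.

First, every solution of the heat equation satisfies $|\partial_th|\le C|t|^{-1/2}$, and so extends continuously to $t=0$. The computation is a variant of one by Bamler and Zhang \cite[Lemma 3.1]{BZ}. Their bound is linear in $R$, and a free parameter turns it into a square root. It follows that there is just one conjugate heat kernel based at $(q,0)$, so there are no potentials to compare. It also follows that $\epsilon$-regularity can be applied on a fixed neighborhood of $q$. The uniqueness statement was obtained earlier, for K\"ahler--Ricci flows, by L.~Zhang and Z.~Zhang \cite[Section 8.2]{ZZ}, using Gaussian bounds and Wasserstein monotonicity.

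Second, Perelman's Harnack inequality and the Poincar\'e inequality bound the mass and entropy discarded by a cutoff function in terms of its Dirichlet energy. This energy can be computed on a compact subset of $\Reg$, and the usual capacity argument makes it small. Thus one estimate handles both the singular set and spatial infinity. The estimate is of Caccioppoli type. The Harnack inequality and a lower bound for the entropy integrand are also used in \cite[Section 5]{Hal}, and related weighted integral bounds appear in \cite{Bam20}.

Section 2 states the results we quote. Section 3 contains the two estimates just described, and Section 4 constructs the cutoff functions. We prove convergence of the entropy in Section 5, and complete the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:sing} in Section 6.

\section{Preliminaries and Notation}

We write $dg$ for the Riemannian measure, $|S|$ for the volume of a set, and $\Box=\partial_t-\Delta_{g_t}$. Perelman's functional is
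\[
\W(g,f,\tau)=\int_M\big(\tau(R+|\nabla f|^2)+f-n\big)(4\pi\tau)^{-\frac n2}e^{-f}\,dg,
\]
and $\mu[g,\tau]$ is its infimum over those $f$ for which $(4\pi\tau)^{-\frac n2}e^{-f}dg$ has mass one. Since $M$ is closed and $\min_MR$ is nondecreasing, \eqref{eq:typeI} lets us fix $A\in(0,\infty)$ with
\begin{equation}\label{eq:A}
-A\le R\le \frac{A}{|t|}\quad\text{on }M\times[-2,0),\qquad \inf_{0<\tau\le4}\mu[g_{-2},\tau]\ge-A .
\end{equation}
If $\Box h=0$, then the standard evolution equations give
\begin{equation}\label{eq:evol}
\Box|\nabla h|^2=-2|\nabla^2h|^2,\qquad \Box\Delta h=2\langle Rc,\nabla^2h\rangle,\qquad \Box R=2|Rc|^2 .
\end{equation}

Let $K(x,t;y,s)$, $s<t$, be the heat kernel of $\Box$. As a function of $(y,s)$ it solves the conjugate heat equation $(-\partial_s-\Delta+R)K=0$. Define the potential $f_{x,t}$ and the probability measures $\nu_{x,t;s}$ by
\[
d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s=(4\pi(t-s))^{-\frac n2}e^{-f_{x,t}(s)}\,dg_s .
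\]

\begin{prop}\label{prop:smooth}
There is $C_0=C_0(n,A)>0$ such that, for $x\in M$ and $-1\le s<t<0$, the following hold with respect to $g_s$, where $\tau=t-s$, $f=f_{x,t}(s)$ and $\nu=\nu_{x,t;s}$.
\begin{enumerate}
\item[(i)] \textup{(Perelman \cite[Corollary 9.3]{Per}; see \cite{Ni})} $\tau(2\Delta f-|\nabla f|^2+R)+f-n\le0$.
\item[(ii)] \textup{(Zhang \cite{Zha}; see also \cite[Section 2.3]{HN})} $f\ge-C_0$.
\item[(iii)] \textup{(Hein--Naber \cite[Section 1.2]{HN})} For every Lipschitz function $\zeta$ on $M$,
\[
\int_M\zeta^2\,d\nu-\Big(\int_M\zeta\,d\nu\Big)^2\le2\tau\int_M|\nabla\zeta|^2\,d\nu .
\]
\end{enumerate}
\end{prop}

\begin{thm}[Hein--Naber {\cite[Theorem 1.16]{HN}}]\label{thm:eps}
There is $\epsilon=\epsilon(n,A)>0$ such that, for $x\in M$ and $-1\le s<t<0$,
\[
\W(g_s,f_{x,t}(s),t-s)\ge-\epsilon\quad\Longrightarrow\quad |Rm|(x,t)\le\frac1{\epsilon(t-s)} .
\]
\end{thm}

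The hypotheses required in \cite{HN} are $R(\cdot,s)\ge-A/(t-s)$ and $\mu[g_s,\tau]\ge-A$ for $0<\tau<2(t-s)$. They follow from \eqref{eq:A} and the monotonicity of $\mu$.

\begin{defn}[\cite{MM,Hal}]\label{def:density}
A \emph{conjugate heat kernel based at $(q,0)$} is a locally smooth limit $(4\pi|s|)^{-\frac n2}e^{-f(y,s)}$ of kernels $K(x_j,s_j;y,s)$ with $x_j\to q$ and $s_j\nearrow0$. Let $\mathcal F_q$ be the set of all potentials $f$ arising in this way. The \emph{density} $\Theta(q)$ is given by
\[
\theta_q(t)=\inf_{f\in\mathcal F_q}\W(g_t,f(t),|t|),\qquad \Theta(q)=\lim_{t\nearrow0}\theta_q(t).
\]
\end{defn}

The existence of these limits will be recovered in Section 3. Next we list the properties of Bamler's limit that we use. Items (a)--(d) are part of the statement of his theorem, and (e) describes the potential constructed in its proof.

\begin{thm}[Bamler {\cite[Theorem 1.2]{Bam18}}]\label{thm:bam}
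Let $q\in M$ and $t_i\nearrow0$, and put $g^i=|t_i|^{-1}g_{t_i}$. After passing to a subsequence, the following hold.
\begin{enumerate}
\item[(a)] $(M,g^i,q)$ converges in the pointed Gromov--Hausdorff sense to a complete, locally compact length space $(X,d,q_\infty)$. An open dense subset $\Reg\subseteq X$ is a smooth $n$-manifold, with a Riemannian metric $g_\infty$ whose length metric is the restriction of $d$.
\item[(b)] There are open sets $U_1\subseteq U_2\subseteq\cdots$ exhausting $\Reg$, and diffeomorphisms $\Phi_i:U_i\to V_i$ onto open subsets of $M$, with $\Phi_i^*g^i\to g_\infty$ in $C^\infty_{loc}(\Reg)$.
\item[(c)] Set $r_{Rm}(x)=\sup\{r>0:B^X(x,r)\subseteq\Reg\text{ and }|Rm|<r^{-2}\text{ on }B^X(x,r)\}$ for $x\in\Reg$, and $r_{Rm}=0$ on $X\setminus\Reg$. For each $D\ge1$ there is $C_D<\infty$ such that
\[
|\{r_{Rm}<\sigma\}\cap B^X(q_\infty,D)\cap\Reg|\le C_D\,\sigma^3\qquad\text{for }0<\sigma<1 .
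\]
The set $X\setminus\Reg$ has Minkowski dimension at most $n-4$.
\item[(d)] There is $Y<\infty$ such that $x\in\Reg$ whenever $|B^X(x,r)\cap\Reg|>(\omega_n-Y^{-1})r^n$ for some $r\in(0,1)$. Here $\omega_n$ is the volume of the Euclidean unit ball.
\item[(e)] For some $f\in\mathcal F_q$, the functions $f(t_i)\circ\Phi_i$ converge in $C^\infty_{loc}(\Reg)$ to a function $f_\infty$ with $Rc_{g_\infty}+\nabla^2f_\infty=\frac12g_\infty$.
\end{enumerate}
\end{thm}

A \emph{Type-I limit at $q$} is any collection of data satisfying (a)--(e). One may also let $f$ in (e) depend on $i$, as in \cite[Section 3]{Hal}; by Proposition \ref{prop:unique} this changes nothing.

\section{Uniqueness and Estimates for the Kernel at the Singular Time}

Apart from Theorem \ref{thm:bam}, the upper bound on $R$ enters only through the following lemma.

\begin{lem}\label{lem:heat}
Let $r\in(-2,0)$. Every smooth solution of $\Box h=0$ on $M\times[r,0)$ extends continuously to $M\times[r,0]$.
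\end{lem}

\begin{proof}
For any constant $\lambda$, \eqref{eq:evol} gives
\[
\Box\big(|\nabla h|^2+2\lambda\Delta h-\lambda^2R\big)=-2\,|\nabla^2h-\lambda Rc|^2\le0 .
\]
At time $r$, the function in parentheses is bounded above by a single constant $C$ for all $|\lambda|\le2$. By the maximum principle,
\[
2\lambda\Delta h\le C+\lambda^2R\qquad\text{on }M\times[r,0),\text{ for all }|\lambda|\le2 .
\]
At a given point $(x,t)$, take $\lambda=\pm|t|^{1/2}$ and use \eqref{eq:A} to get
\[
|\partial_th|=|\Delta h|\le\frac{C+A}{2|t|^{1/2}} .
\]
This bound is integrable in $t$, so $h(\cdot,t)$ converges uniformly as $t\nearrow0$.
\end{proof}

\begin{prop}\label{prop:unique}
As $(x,t)\to(q,0)$, the kernels $K(x,t;\cdot,\cdot)$ converge in $C^\infty_{loc}(M\times(-2,0))$ to a positive function. Hence $\mathcal F_q$ has exactly one element $f_q$, and for each $s\in(-2,0)$,
\begin{equation}\label{eq:cont}
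\theta_q(s)=\W(g_s,f_q(s),|s|)=\lim_{(x,t)\to(q,0)}\W(g_s,f_{x,t}(s),t-s).
\end{equation}
\end{prop}

\begin{proof}
Fix $r\in(-2,0)$. For $\varphi\in C^\infty(M)$, the function $h(x,t)=\int_M\varphi\,d\nu_{x,t;r}$ is the solution of the heat equation with $h(\cdot,r)=\varphi$. By Lemma \ref{lem:heat} it has a limit as $(x,t)\to(q,0)$. Since $C^\infty(M)$ is dense in $C^0(M)$, the measures $\nu_{x,t;r}$ converge weakly to a probability measure $m$. For $s<r<t$, the reproduction formula reads
\[
K(x,t;y,s)=\int_MK(z,r;y,s)\,d\nu_{x,t;r}(z).
\]
The integrand is smooth and positive in $(z,y,s)\in M\times M\times(-2,r)$, and weak convergence of probability measures is uniform on compact subsets of $C^0(M)$. So the right side converges, locally uniformly with all derivatives in $(y,s)$, to the positive function $\int_MK(z,r;y,s)\,dm(z)$. As $r$ was arbitrary, the first claim follows. Taking logarithms gives $f_{x,t}(s)\to f_q(s)$ in $C^\infty(M)$, and hence \eqref{eq:cont}.
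\end{proof}

The limit kernel solves the conjugate heat equation and has mass one. By smooth convergence, $f_q(s)$ satisfies all three inequalities of Proposition \ref{prop:smooth} with $\tau=|s|$. Perelman's monotonicity formula \cite{Per} shows that $\theta_q$ is nondecreasing, and integrating (i) shows that $\theta_q\le0$. Thus $\Theta(q)\in(-\infty,0]$ exists.

We state the second estimate in rescaled form. Put $\Lambda=A+C_0+n+1$.

\begin{lem}\label{lem:energy}
Fix $t\in[-1,0)$, and set
\[
g=|t|^{-1}g_t,\qquad f=f_q(t),\qquad d\nu=(4\pi)^{-\frac n2}e^{-f}dg,\qquad E=R_g+|\nabla f|_g^2+f-n+\Lambda .
\]
Then $E\ge1+|\nabla f|_g^2$. If $\zeta$ is a Lipschitz function on $M$ with $\nu(\{\zeta=0\})\ge a>0$, then
\[
\int_M\zeta^2E\,d\nu\le\Big(16+\frac{4\Lambda}a\Big)\int_M|\nabla\zeta|_g^2\,d\nu .
\]
\end{lem}

\begin{proof}
With respect to $g$, the inequalities of Proposition \ref{prop:smooth} hold with $\tau=1$. The first claim follows from $R_g\ge-A$ and (ii). Integration by parts on the closed manifold $M$ gives
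\[
\int_M\zeta^2\Delta f\,d\nu=\int_M\zeta^2|\nabla f|^2\,d\nu-2\int_M\zeta\langle\nabla\zeta,\nabla f\rangle\,d\nu .
\]
Integrating (i) against $\zeta^2d\nu$ therefore yields
\[
\int_M\zeta^2(E-\Lambda)\,d\nu\le4\int_M\zeta\langle\nabla\zeta,\nabla f\rangle\,d\nu\le\frac12\int_M\zeta^2E\,d\nu+8\int_M|\nabla\zeta|^2\,d\nu ,
\]
that is,
\begin{equation}\label{eq:cacc}
\int_M\zeta^2E\,d\nu\le2\Lambda\int_M\zeta^2\,d\nu+16\int_M|\nabla\zeta|^2\,d\nu .
\end{equation}
The Cauchy--Schwarz inequality on $\{\zeta\ne0\}$ gives $(\int_M\zeta\,d\nu)^2\le(1-a)\int_M\zeta^2d\nu$. So (iii) implies $a\int_M\zeta^2d\nu\le2\int_M|\nabla\zeta|^2d\nu$. Substitute this into \eqref{eq:cacc}.
\end{proof}

\section{Cutoff Functions on the Singular Ricci Soliton}

From now on fix a Type-I limit at $q$. We may assume $t_i\ge-1$. Let $\nu_i$ and $E_i$ be the measure and the function of Lemma \ref{lem:energy} at time $t_i$, and define on $\Reg$
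\[
d\nu_\infty=(4\pi)^{-\frac n2}e^{-f_\infty}dg_\infty,\qquad E_\infty=R_{g_\infty}+|\nabla f_\infty|^2+f_\infty-n+\Lambda .
\]
By (b), (e) and Proposition \ref{prop:unique}, we have $\Phi_i^*\nu_i\to\nu_\infty$ and $E_i\circ\Phi_i\to E_\infty$ smoothly on compact subsets of $\Reg$. In particular,
\begin{equation}\label{eq:limit}
\nu_\infty(\Reg)\le1,\qquad f_\infty\ge-C_0,\qquad E_\infty\ge1 .
\end{equation}

\begin{defn}
The \emph{shrinker entropy} of the limit is
\[
\W(g_\infty,f_\infty)=\int_\Reg\big(R_{g_\infty}+|\nabla f_\infty|^2+f_\infty-n\big)\,d\nu_\infty=\int_\Reg(E_\infty-\Lambda)\,d\nu_\infty .
\]
\end{defn}

Theorem \ref{thm:conv} will show that this integral converges absolutely. The next lemma is the standard construction of cutoff functions around a set of codimension greater than two.

\begin{lem}\label{lem:cutoff}
For any compact $L\subseteq\Reg$ and $\delta>0$, there is a Lipschitz function $\zeta:\Reg\to[0,1]$ which vanishes on $L$, equals $1$ outside a compact subset of $\Reg$, and satisfies $\int_\Reg|\nabla\zeta|^2d\nu_\infty<\delta$.
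\end{lem}

\begin{proof}
The function $\rho=\min\{r_{Rm},1\}$ is $1$-Lipschitz on $X$ by the triangle inequality, and it is positive exactly on $\Reg$. Let $\chi$ be $0$ on $(-\infty,1]$, linear on $[1,2]$, and $1$ on $[2,\infty)$. For $D\ge1$ and $0<\sigma<\frac12$, put
\[
\zeta=\max\Big\{\chi\Big(\frac{d(q_\infty,\cdot)}D\Big),\ 1-\chi\Big(\frac\rho\sigma\Big)\Big\}.
\]
Then $\zeta=0$ on $L$ when $D$ is large and $\sigma$ is small. Also $\zeta=1$ outside the set $\{d(q_\infty,\cdot)\le2D,\ \rho\ge\sigma\}\subseteq\Reg$. This set is compact, being closed and bounded in a complete, locally compact length space. Almost everywhere, $|\nabla\zeta|\le\sigma^{-1}$ on $\{\rho<2\sigma\}\cap B^X(q_\infty,2D)$, and $|\nabla\zeta|\le D^{-1}$ on the rest of $\Reg$. So \eqref{eq:limit} and (c) give
\[
\int_\Reg|\nabla\zeta|^2\,d\nu_\infty\le D^{-2}+\sigma^{-2}e^{C_0}C_{2D}(2\sigma)^3 .
\]
Choose first $D$ large, and then $\sigma$ small.
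\end{proof}

\section{Convergence of the Mass and the Entropy}

\begin{thm}\label{thm:conv}
We have $\nu_\infty(\Reg)=1$, $E_\infty\in L^1(\nu_\infty)$, and $\W(g_\infty,f_\infty)=\Theta(q)$.
\end{thm}

\begin{proof}
Let $(F_i,F_\infty)$ stand for either $(1,1)$ or $(E_i,E_\infty)$. In both cases $0\le F_i\le E_i$. We claim that
\begin{equation}\label{eq:claim}
\lim_{i\to\infty}\int_MF_i\,d\nu_i=\int_\Reg F_\infty\,d\nu_\infty .
\end{equation}
Since $F_i\ge0$, convergence on compact subsets of $\Reg$ gives $\liminf_i\int_MF_i\,d\nu_i\ge\int_\Reg F_\infty\,d\nu_\infty$.

For the opposite inequality, fix a compact set $L\subseteq\Reg$ and a number $a$ with $0<a<\nu_\infty(L)$. Given $\delta>0$, take $\zeta$ from Lemma \ref{lem:cutoff}. For large $i$, the compact support of $1-\zeta$ lies in $U_i$. We may therefore define a Lipschitz function $\zeta_i$ on $M$ by $\zeta_i=\zeta\circ\Phi_i^{-1}$ on $V_i$ and $\zeta_i=1$ elsewhere. Smooth convergence on the support of $1-\zeta$ shows that, for large $i$,
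\[
\nu_i(\{\zeta_i=0\})\ge\nu_i(\Phi_i(L))\ge a,\qquad\int_M|\nabla\zeta_i|_{g^i}^2\,d\nu_i<\delta .
\]
By Lemma \ref{lem:energy},
\begin{align*}
\limsup_{i\to\infty}\int_MF_i\,d\nu_i
&\le\lim_{i\to\infty}\int_M(1-\zeta_i^2)F_i\,d\nu_i+\limsup_{i\to\infty}\int_M\zeta_i^2E_i\,d\nu_i\\
&\le\int_\Reg F_\infty\,d\nu_\infty+\Big(16+\frac{4\Lambda}a\Big)\delta .
\end{align*}
Since $a$ does not depend on $\delta$, letting $\delta\to0$ proves \eqref{eq:claim}.

The choice $F_i=1$ gives $\nu_\infty(\Reg)=1$. By \eqref{eq:cont} and scale invariance, $\int_ME_i\,d\nu_i=\theta_q(t_i)+\Lambda$. So the choice $F_i=E_i$ gives $\int_\Reg E_\infty\,d\nu_\infty=\Theta(q)+\Lambda<\infty$. Subtracting $\Lambda\nu_\infty(\Reg)=\Lambda$ finishes the proof.
\end{proof}

\section{Rigidity of the Gaussian Soliton}

\begin{prop}\label{prop:rigid}
For any Type-I limit at $q$, the following are equivalent:
\begin{enumerate}
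\item[(1)] $\Theta(q)=0$;
\item[(2)] $|Rm|$ is bounded on $U\times[-2,0)$ for some neighborhood $U$ of $q$;
\item[(3)] $(\Reg,g_\infty)$ is isometric to $\mathbb{R}^n$, and $f_\infty=\frac14|x-x_0|^2$ for some $x_0\in\mathbb{R}^n$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\epsilon$ be as in Theorem \ref{thm:eps}, and choose $s\in[-1,0)$ with $\theta_q(s)>-\epsilon$. By \eqref{eq:cont}, there are a neighborhood $U$ of $q$ and a time $t_*\in(s/2,0)$ such that
\[
\W(g_s,f_{x,t}(s),t-s)>-\epsilon\qquad\text{for all }(x,t)\in U\times[t_*,0).
\]
Theorem \ref{thm:eps} gives $|Rm|\le2/(\epsilon|s|)$ on $U\times[t_*,0)$. The curvature is also bounded on the compact set $M\times[-2,t_*]$.

$(2)\Rightarrow(3)$. On $U$ we have $-Cg_t\le\partial_tg_t\le Cg_t$. Hence, as $t\nearrow0$, the metrics $g_t$ converge uniformly near $q$ to a continuous Riemannian metric $g_0$. Choose coordinates centered at $q$ in which $(g_0)_{jk}(0)=\delta_{jk}$. The pullback of $g^i$ by $v\mapsto|t_i|^{1/2}v$ has coefficients $(g_{t_i})_{jk}(|t_i|^{1/2}v)$, which tend to $\delta_{jk}$ locally uniformly on $\mathbb{R}^n$. So the pointed Gromov--Hausdorff limit $(X,d)$ is isometric to $\mathbb{R}^n$.

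By (a) and the Myers--Steenrod theorem, this isometry identifies the Riemannian manifold $(\Reg,g_\infty)$ with an open subset of Euclidean space. Its complement has Lebesgue measure zero by (c). Thus $|B^X(x,r)\cap\Reg|=\omega_nr^n$ for all $x$ and $r$, and (d) gives $\Reg=X$. The soliton equation now reads $\nabla^2f_\infty=\frac12g_\infty$ on $\mathbb{R}^n$, so $f_\infty=\frac14|x-x_0|^2+c$ for some $x_0$ and $c$. By Theorem \ref{thm:conv}, $1=\nu_\infty(\Reg)=e^{-c}$, so $c=0$.

$(3)\Rightarrow(1)$. The Gaussian measure $\nu_\infty$ satisfies $\int|x-x_0|^2d\nu_\infty=2n$. By Theorem \ref{thm:conv},
\[
\Theta(q)=\W(g_\infty,f_\infty)=\int_{\mathbb{R}^n}\Big(\frac12|x-x_0|^2-n\Big)\,d\nu_\infty=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:sing}]
The identity $\W(g_\infty,f_\infty)=\Theta(q)$ is part of Theorem \ref{thm:conv}, and the other assertions of Theorem \ref{thm:main} are contained in Proposition \ref{prop:rigid}. Type-I limits exist at every point by Theorem \ref{thm:bam}, so the equivalence of (1) and (2) proves the corollary.
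\end{proof}

\end{document}
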